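\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Classification of Vertex Links in Well-Centered Tetrahedral Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tetrahedral mesh is $3$-well-centered if every tetrahedron has its
circumcenter in its interior. We determine all links of interior vertices
in such meshes: every triangulation of $S^2$ occurs, except the bipyramids
and the boundaries of chains of tetrahedra. It follows that the One-Ring
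Necessary Condition of VanderZee, Hirani, Guoy, Zharnitsky and Ramos is also
sufficient. We then show that a link permits acute face angles at the
central vertex exactly when it has the triaugmented triangular prism as a
minor. Finally, we give a link that permits such angles but occurs in no
$2$-well-centered mesh.
\end{abstract}

\section{Introduction}

A mesh is \emph{$k$-well-centered} when each of its $k$-simplices has its
circumcenter in its relative interior, and \emph{completely well-centered}
when this holds for all $k$. These meshes have orthogonal duals, which are
used in covolume methods and in discrete exterior calculus. One can look for
them by moving the vertices of a given mesh~\cite{VHGR}, but this fails if
the link of some interior vertex has the wrong combinatorial type. In the
plane the forbidden links are the cycles of lengths three and four.

VanderZee, Hirani, Guoy, Zharnitsky and Ramos~\cite{V} studied the forbidden
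links in $\RR^3$. For $3$-well-centered meshes they found an obstruction,
the One-Ring Necessary Condition, and deduced the sharp bound of $7$ edges
at an interior vertex. They reported that the condition is sufficient for
links with at most $8$ vertices, and that at least $34$ of the $50$ links
with $9$ vertices occur. For $2$-well-centered meshes they studied the
requirement that the face angles at the central vertex be acute. They showed
that it fails for a link on $m$ vertices with a vertex of degree at least
$m-3$, which gives the sharp bound of $9$ edges.

Their paper asks whether the One-Ring Condition is sufficient in general,
whether the admissible links have a compact description, and whether acute
angles at the central vertex are enough for a link to occur in a
$2$-well-centered mesh. We know of no later answer. (Further details of
their examples are in the dissertation~\cite{thesis}, whose full text we
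have not seen.) The nearest later result we know is that of Kim and
Walsh~\cite{KW}, who characterized the triangulations of $S^2$ that can be
drawn with acute spherical \emph{angles}. The requirement of~\cite{V}
concerns spherical \emph{edge lengths}, and its answer is different.

\section{Results}

Section~\ref{sec:notation} fixes notation, and Sec.~\ref{sec:construct}
shows how to lift planar configurations to well-centered tetrahedra.

Section~\ref{sec:three} treats $3$-well-centered meshes.
(a)~A triangulation of $S^2$ is a vertex link in such a mesh if and only if
it is neither a bipyramid nor a chain (Thm.~\ref{thm:main}). In particular,
the One-Ring Condition is sufficient for any number of vertices.
(b)~The excluded links form an exponentially small fraction of all links
(Cor.~\ref{cor:count}).
(c)~In every dimension $n\ge2$, an interior vertex of an $n$-well-centered
mesh can have degree $2n+1$ (Prop.~\ref{prop:high}).

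Section~\ref{sec:two} treats $2$-well-centered meshes.
(d)~A link permits a $2$-well-centered neighborhood, in the sense
of~\cite{V}, if and only if it has one particular $9$-vertex triangulation
as a minor (Thm.~\ref{thm:short}).
(e)~Every link in a $2$-well-centered mesh is also a link in a
$3$-well-centered mesh (Cor.~\ref{cor:23}).
(f)~A link can permit a $2$-well-centered neighborhood and still occur in no
$2$-well-centered mesh (Thm.~\ref{thm:gap}).

We do not classify the links in $2$-well-centered or completely
well-centered meshes. Section~\ref{sec:conclusion} states what remains open.

\section{Definitions and Notation}\label{sec:notation}

A \emph{triangulation} $L$ is a simplicial $2$-sphere, which we identify with
its $3$-connected planar graph. A \emph{face} is a triangle of $L$. Any other
$3$-cycle is a \emph{separating triangle}. We write $N[S]$ for a vertex set
$S$ together with its neighbors. A set \emph{dominates} $Z$ if it contains a
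neighbor of every vertex of $Z$. We use the following standard facts.
\begin{itemize}
\item The vertices off an induced cycle $Z$ lie on two \emph{sides}, and
each nonempty side is connected and dominates $Z$. Conversely, if two
components of $L-Z$ dominate a vertex set $Z$, then $Z$ is an induced cycle.
\item Cutting along all separating triangles decomposes $L$ into a tree of
\emph{pieces}. Each piece is the boundary of a tetrahedron or is
\emph{$4$-connected}, meaning that it has no separating triangle and all
degrees are at least $4$. One recovers $L$ from any piece by \emph{filling}
some faces, that is, replacing them by triangulated discs with interior
vertices. There is one filled face for each adjacent piece.
\end{itemize}
We call $L$ \emph{stacked} if all its pieces are tetrahedra, and a
\emph{chain} if in addition the tree is a path. A \emph{bipyramid} is a
cycle together with two poles joined to all its vertices. The
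\emph{triaugmented triangular prism} $T$ has vertices $a_j,b_j,c_j$ for
$j=1,2,3$. Its edges are $a_ia_j$, $b_ib_j$, $a_jb_j$, $c_ja_i$ and $c_jb_i$
for $i\ne j$.

The central vertex is always the origin. A \emph{realization} of $L$ assigns
a vector in $\RR^3$ to each vertex so that the cones over the faces form a
complete simplicial fan. Equivalently, the faces are nondegenerate and
consistently oriented, and radial projection has degree one. This is an open
condition, and it says that the tetrahedra $0*F$ form a mesh in which $0$ is
interior with link $L$. As in the examples of~\cite{V}, a mesh may consist
of this closed star alone.

For a face $F$, let $p_F$ be twice the circumcenter of $0*F$. It is
determined by
\begin{equation}\label{eq:p}
\ip{p_F}{v}=|v|^2\qquad(v\in F).
\end{equation}
Write $p_F=\sum_{v\in F}\beta_vv$. We call $F$ \emph{positive} if all
$\beta_v>0$, and \emph{well-centered} if also $\sum\beta_v<2$. The second
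property says exactly that $0*F$ is $3$-well-centered. Both are open
conditions. We call $L$ a \emph{$3$-well-centered link} if it has a
realization with all faces well-centered.

A realization is \emph{short} if $\ip vw>0$ for every edge $vw$. As observed
in~\cite{V}, $L$ has a short realization exactly when it \emph{permits a
$2$-well-centered neighborhood}, that is, when all triangles at the central
vertex can be made acute.

\section{Constructing Well-Centered Tetrahedra}\label{sec:construct}

We begin with a form of the classical vertex splitting argument.

\begin{lemma}\label{lem:split}
Partition the vertices of $L$ into connected classes, and suppose that
contracting the classes gives a triangulation $H$. Given a realization of
$H$, there is a realization of $L$ in which each vertex is arbitrarily close
to the vector of its class, and equal to it if the class is a singleton.
\end{lemma}
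\begin{proof}
Call an edge \emph{inner} if its ends are in the same class. We claim that
if inner edges exist, one of them lies in no separating triangle. Suppose
not. A separating triangle $C$ with an inner edge meets at most two classes.
Since $H$ is $3$-connected, all other classes lie on one side of $C$; call
the opposite side \emph{small}. Choose $C$ with minimal small side. A vertex
of that side belongs to a class meeting $C$, so it lies on an inner edge. A
separating triangle through this edge has a smaller small side, a
contradiction.

Contract such an edge $v'v''$ to a vertex $v$, and realize the resulting
triangulation by induction. Let $x,y$ be the common neighbors of $v',v''$.
On the unit sphere the arcs $vx,vy$ cut a neighborhood of $v$ into two
sectors, one belonging to $v'$ and one to $v''$. Leave $v'$ at $v$, and move
$v''$ slightly along the bisector of its sector. The two new faces are
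nondegenerate and correctly oriented. The other orientations and the degree
do not change.
\end{proof}

For the rest of this section, $\Delta$ is a triangulated disc whose boundary
cycle $Z$ is induced and whose set $I$ of interior vertices is nonempty.
Adding a vertex joined to all of $Z$ gives a triangulation $\Delta^+$. A
\emph{system of normals} is a family of unit vectors $n_z\in\RR^2$, $z\in Z$,
that winds once around the origin with consecutive angles in $(0,\pi)$.

\begin{definition}
A \emph{diagram} for $\Delta$ consists of a system of normals, \emph{sites}
$x_i\in\RR^2$ and weights $w_i\in\RR$ for $i\in I$, and numbers $h_z$ for
$z\in Z$, with two properties.
\begin{itemize}
\item[(D1)] The \emph{tiles}
$\operatorname{conv}\{x_i:i\in F\cap I\}+\operatorname{cone}\{n_z:z\in F\cap Z\}$
of the faces $F$ are $2$-dimensional and tile the plane in the pattern of
$\Delta$. They are triangles, half-strips and wedges.
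\item[(D2)] The tile of $F$ has an interior point $y_F$ such that
$\ip{y_F}{n_z}=h_z$ for $z\in F\cap Z$, and such that the \emph{power}
$|y_F-x_i|^2-w_i$ is the same for all $i\in F\cap I$.
\end{itemize}
\end{definition}

By (D2), there are positive numbers $\mu_i,\mu_z$, depending on $F$, with
\begin{equation}\label{eq:mu}
(y_F,1)=\sum_{i\in F\cap I}\mu_i\,(x_i,1)+\sum_{z\in F\cap Z}\mu_z\,(n_z,0).
\end{equation}

The next lemma is a version of the Koebe--Andreev--Thurston circle packing
theorem in which the boundary circles are lines. The variational method is
due to Colin de Verdi\`ere~\cite{CdV}, and the functional is of the type
used by Bobenko and Springborn~\cite{BS}.

\begin{lemma}[Packing Lemma]\label{lem:pack}
Every system of normals belongs to a diagram for $\Delta$.
\end{lemma}
\begin{proof}
Contracting $I$ in $\Delta^+$ gives a bipyramid, realized by the vectors
$(n_z,0)$ and $\pm e_3$. Apply Lemma~\ref{lem:split}, with $I$ near $e_3$,
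and intersect the fan with the plane at height $1$. This gives a tiling as
in (D1).

Let $\theta_i$ be the total angle of the wedges at $i$; it depends only on
the normals. Let $\mathcal F$ be the set of faces with two or three vertices
in $I$, and identify such a face with its part in $I$. For $U\subseteq I$ put
\[
g(U)=\sum_{i\in U}(2\pi-\theta_i)-\pi\,\#\{F\in\mathcal F:F\subseteq U\}.
\]
The angles of a triangle or half-strip are positive and sum to $\pi$, and
$I$ is connected. Summing the angles of our tiling at $U$ therefore shows
that $g(I)=0$, and that $g(U)>0$ for $\emptyset\ne U\ne I$.

Let $\varphi(t)=\int_{-\infty}^t2\arctan(e^s)\,ds$. Since $\varphi>0$ and
$\varphi(t)-\varphi(-t)=\pi t$, we have $\varphi(t)\ge\pi\max(t,0)$. On
$\RR^{I\sqcup\mathcal F}$ define
\[
\Phi(\xi)=\sum_{F\in\mathcal F}\Big(\sum_{i\in F}\varphi(\xi_F-\xi_i)-\pi\xi_F\Big)
+\sum_{i\in I}(2\pi-\theta_i)\xi_i .
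\]
As $g(I)=0$, adding a constant to all variables does not change $\Phi$, so
we normalize $\min_i\xi_i=0$. The term of $F$ is at least
$-\pi\min_{i\in F}\xi_i$. Hence
\[
\Phi(\xi)\ge\int_0^\infty g(\{i:\xi_i>t\})\,dt\ge c\max_i\xi_i
\]
for some $c>0$. When the $\xi_i$ are bounded, the term of $F$ tends to
infinity as $\xi_F\to\pm\infty$. So $\Phi$ attains its minimum. At a minimum
put $r_i=e^{\xi_i}$, $r_F=e^{\xi_F}$ and $\alpha_{iF}=2\arctan(r_F/r_i)$.
The vanishing of the gradient reads
\[
\sum_{i\in F}\alpha_{iF}=\pi,\qquad \sum_{F\ni i}\alpha_{iF}=2\pi-\theta_i .
\]

For $F\in\mathcal F$, take a triangle or half-strip with angles
$\alpha_{iF}$, circumscribed about a circle of radius $r_F$. The points of
tangency are at distance $r_i$ from corner $i$. For each other face take a
wedge of the prescribed angle, and inscribe a circle touching its rays at
distance $r_i$ from its corner $i$. The bounded edges have lengths $r_i+r_j$,
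so the new tiles glue together, with total angle $2\pi$ at every site. The
result is a complete, flat, simply connected surface, hence the plane. Rays
are parallel across half-strips and turn by the prescribed angles across
wedges. After an isometry their directions are the $n_z$.

Let $y_F$ be the center of the inscribed circle, and put $w_i=r_i^2$. For
$F\in\mathcal F$ all the powers equal $r_F^2$; a wedge has only one power. If
$i,z\in F$, then $\ip{y_F}{n_z}=\ip{x_i}{n_z}+r_i$. Consecutive faces at $z$
share a ray, so this number depends only on $z$. We take it as $h_z$.
\end{proof}

We now pass from the plane to space.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Fix a diagram for $\Delta$. Let $\lambda_z=\lambda_z(\eps)$ stay bounded as
$\eps\downarrow0$, with
$\rho_z:=(\lambda_z+\eps h_z)/(1+\lambda_z^2)>0$ for small $\eps$. Put
\[
v_i=(\eps x_i,\,1+\eps^2k_i),\quad k_i=-\tfrac12(|x_i|^2+w_i),
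\qquad v_z=\rho_z\,(n_z,\lambda_z).
\]
For small $\eps$, these vectors and $-e_3$ realize $\Delta^+$. For each face
of $\Delta$,
\[
\beta_i=\mu_i+o(1),\qquad \beta_z=(\mu_z+o(1))\,\eps/\rho_z .
\]
\end{lemma}
\begin{proof}
The map $A=\operatorname{diag}(1/\eps,1/\eps,1)$ sends $v_i$ to
$(x_i,1+\eps^2k_i)$ and $v_z$ to $(\rho_z/\eps)(n_z,\eps\lambda_z)$. By (D1),
the vectors $(x_i,1)$, $(n_z,0)$ and $-e_3$ realize $\Delta^+$. The first
claim follows by openness.

Write $p_F=(\eps y,1+\eps^2\zeta)$. Equations \eqref{eq:p} become
\[
\ip y{x_i}+(1+\eps^2k_i)\zeta=\tfrac12(|x_i|^2-w_i)+\eps^2k_i^2,
\qquad \ip y{n_z}+\eps\lambda_z\zeta=h_z .
\]
The limiting linear system is nonsingular by (D1), and its solution has
$y=y_F$ by (D2). Thus $Ap_F\to(y_F,1)$. Comparing
$Ap_F=\sum\beta_vAv$ with \eqref{eq:mu} gives the coefficients.
\end{proof}

In~\cite{V}, a vertex of degree three is inserted near the point $p_F$. The
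next proposition inserts a whole disc there.

\begin{proposition}[Cap Construction]\label{prop:cap}
Suppose that a realization has a vertex $t$ with link $Z$, and that
$\ip tz=|z|^2$ for all $z\in Z$. Then the star of $t$ can be replaced by
$\Delta$ so that all faces of $\Delta$ are well-centered. The vertices of
$Z$ are rescaled by factors arbitrarily close to $1$, and the other old
vertices do not move.
\end{proposition}
\begin{proof}
After a similarity, $t=e_3$. Then
$z=\lambda_z(n_z,\lambda_z)/(1+\lambda_z^2)$, where $\lambda_z>0$ and the
$n_z$ form a system of normals. Take a diagram from Lemma~\ref{lem:pack} and
lift it with these constant $\lambda_z$. Then $v_z=(1+\eps h_z/\lambda_z)z$.
For small $\eps$ all coefficients $\beta$ are positive, and on each face
their sum tends to $\sum\mu_i=1$. The cones of $\Delta$ fill the complement
of the cones joining $-e_3$ to $Z$. This is the region filled by the cones
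at $t$.
\end{proof}

\begin{corollary}\label{cor:fill}
Let $L$ be obtained from $P$ by filling some faces. If $P$ has a realization
in which the filled faces are positive and the others are well-centered,
then $L$ is a $3$-well-centered link.
\end{corollary}
\begin{proof}
Subdivide a positive face $F$ by the vector $t=p_F$, and apply
Proposition~\ref{prop:cap}. By openness, the faces can be treated one at a
time.
\end{proof}

To close up a cap we need a suitable disc on its other side.

\begin{definition}
A side $D$ of an induced cycle $Z$ is a \emph{fan} if
$D=\{s,d_1,\dots,d_k\}$ with $k\ge2$, the complex induced on $D$ is the
polygon formed by the faces $sd_jd_{j+1}$, and each of $s,d_1,d_k$ has at
least two neighbors on $Z$.
\end{definition}

The neighbors on $Z$ of a vertex $d$ of a fan form a path, whose number of
edges we denote by $m(d)$. These paths concatenate to $Z$.

\begin{proposition}[Fan Condition]\label{prop:fan}
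If $L$ has an induced cycle $Z$ with two nonempty sides, one of them a fan,
then $L$ is a $3$-well-centered link.
\end{proposition}
\begin{proof}
We build a diagram for the disc containing the fan. Place $s$ at $(0,1)$
with weight $1-1/(2k)$, and $d_j$ at $(j\eta,0)$ with weight $0$, where
$\eta>0$ is small. The point of equal power for $s,d_j,d_{j+1}$ is
\[
\big((j+\tfrac12)\eta,\ 1/(4k)+O(\eta^2)\big),
\]
and it is interior to their triangle. Each boundary edge of the fan also has
an interior point where the powers of its ends agree. For $d_jd_{j+1}$ this
is the midpoint. For $sd_1$ and $sd_k$ it is at height $1/(4k)+O(\eta^2)$.

These conditions are open. We may therefore bend the path $d_1\cdots d_k$
slightly, so that the fan is a convex polygon $\Pi$ with a corner at $d$
exactly when $m(d)\ge1$. Translate the sites so that $0$ is interior to
$\Pi$.

Each boundary edge of the fan spans a face with a vertex $z\in Z$. Let $n_z$
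be the outer normal of that edge. Choose the remaining $n_z$ in order inside
the normal cones at the corners. Then (D1) holds. For $\delta>0$ put
$h_z=\delta+\max_{x\in\Pi}\ip x{n_z}$. In a half-strip, take for $y_F$ the
point of equal power on its base, moved by $\delta n_z$. In a wedge at $d$,
take
\[
y_F=x_d+\delta\,(n_z+n_{z'})/(1+\ip{n_z}{n_{z'}}).
\]
Then (D2) holds, with $\mu_z=O(\delta)$ and $h_z$ bounded away from zero. Fix
$\delta$ so small that $\sum_{z\in F\cap Z}2\mu_z/h_z<1$ for every face.

Lift this diagram with $\lambda_z=-\eps h_z/2$. Then $\eps/\rho_z\to2/h_z$.
For small $\eps$ the faces are positive, and
\[
\sum_{v\in F}\beta_v\longrightarrow1+\sum_{z\in F\cap Z}2\mu_z/h_z<2 .
\]
So they are well-centered. Moreover,
$\ip{-e_3}{v_z}=\rho_z\eps h_z/2=|v_z|^2$. Proposition~\ref{prop:cap}, with
$t=-e_3$, now supplies the other side of $Z$.
\end{proof}

One more starting configuration is needed. We give it in every dimension,
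extending the terms positive and well-centered in the obvious way.

\begin{example}\label{ex:base}
In $\RR^n$ take $n+1$ unit vectors: $e_n$ and the vertices of a regular
$(n-1)$-simplex at height $-4/5$. Their convex hull has $0$ in its interior.
If a facet $F$ has circumcenter $q$, then $p_F=q/|q|^2$ and
$\sum\beta_v=1/|q|^2$. The bottom facet is well-centered, since $25/16<2$.
Every other facet is a right pyramid over a regular simplex, with height at
least $9/5$ and base circumradius at most $3/5$. Its circumcenter is
interior, so it is positive.
\end{example}

\section{Vertex Links in $3$-Well-Centered Meshes}\label{sec:three}

We show that the Fan Condition applies to every $4$-connected triangulation
other than a bipyramid.

\begin{lemma}\label{lem:far}
If $L$ is $4$-connected and not a bipyramid, then $L-N[t]$ contains a face
for some vertex $t$.
\end{lemma}
\begin{proof}
Suppose not. For any $t$, its link $Z$ is an induced cycle, so $D=L-N[t]$ is
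nonempty and connected. A cycle in $D$ would enclose a face in $D$, so $D$
is a tree. It has at least two vertices, because $L$ is not a bipyramid. Let
$d$ be a leaf, adjacent to $d'\in D$. The other neighbors of $d$ form a path
$z_1\cdots z_r$ in $Z$, with $r\ge3$ and with $z_1,z_r$ adjacent to $d'$. The
link of $z_2$ is $t,z_1,d,z_3$. So $L$ has a vertex of degree $4$, and we
start again with $t$ such a vertex.

Now $Z=z_1z_2z_3z_4$, and $r=3$ for each leaf, since otherwise $dz_1z_4$
would be a separating triangle. The only neighbor of $z_2$ in $D$ is $d$,
whereas $z_1$ and $z_3$ each have at least two. So the path of any other
leaf has middle vertex $z_4$, and that leaf is the only neighbor of $z_4$ in
$D$. Hence $D$ has just two leaves and is a path. The two faces on any edge
of $D$ must have third vertices $z_1$ and $z_3$. Thus $L$ is a bipyramid with
these poles, a contradiction.
\end{proof}

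Part (ii) of the next lemma is used in Sec.~\ref{sec:two}. It is close to
known generation theorems for planar graphs~\cite{Barnette,Erokhovets}, in
which the dual of $T$ is a starting point. See also~\cite{Volodin} on
contractions of $4$-connected triangulations.

\begin{lemma}\label{lem:structure}
Let $L$ be $4$-connected and not a bipyramid.
\begin{itemize}
\item[(i)] $L$ has an induced cycle with two nonempty sides, one of them a fan.
\item[(ii)] $L$ has $T$ as a minor, or has two adjacent vertices of degree $4$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:far}, we can choose a maximal nonempty connected vertex
set $S$ such that $D=L-N[S]$ contains a face. Put $Z=N[S]\setminus S$. No
$z\in Z$ can be added to $S$, so \emph{every face in $D$ dominates $Z$}. It
follows that $Z$ is an induced cycle with sides $S$ and $D$, and $|Z|\ge4$.
Two disjoint connected subsets of $D$ cannot both dominate $Z$, since with
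$S$ and three vertices of $Z$ they would give a $K_{3,3}$ minor.

Every vertex of $D$ has a neighbor on $Z$. Otherwise its link lies in $D$
and contains two disjoint edges, each of which dominates $Z$.

Call an edge $bb'$ a \emph{diagonal} if both its faces $bb'd$ and $bb'd'$ lie
in $D$. We claim that every diagonal dominates $Z$. If $z\in Z$ is adjacent
to neither $b$ nor $b'$, then it is adjacent to both $d$ and $d'$. Join the
path $dzd'$ to an arc from $d'$ to $d$ through the two faces. This closed
curve separates one of $b,b'$ from $Z-z$. That vertex has no neighbor on
$Z$, a contradiction.

Thus any two diagonals meet. They do not form a triangle. Indeed, such a
triangle would be a face, and every $z\in Z$ would be adjacent to two of its
vertices and so span a face with a diagonal. Hence all diagonals share a
vertex. A maximal union $\Pi$ of faces in $D$ connected through diagonals
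therefore consists of consecutive faces $sd_jd_{j+1}$, $1\le j<k$, around a
vertex $s$. These do not close up, because $s$ has a neighbor on $Z$.

Each boundary edge of $\Pi$ spans a face with a vertex of $Z$. Remove these
faces from the annulus between $\Pi$ and $Z$. Each remaining region is
bounded by an arc of $Z$ and two edges to a single vertex $d$ of $\Pi$. Since
$\Pi$ dominates $Z$, all vertices of the arc are adjacent to $d$. There are
no separating triangles, so the region contains no further vertices. Hence
$\Pi$ is the whole complex induced on $D$.

All degrees are at least $4$, so $m(d_1),m(d_k)\ge1$, and also $m(s)\ge1$ if
$k=2$. If $k=3$, the diagonal $sd_2$ dominates $Z$, and we obtain $m(s)\ge1$
after possibly exchanging the names $s$ and $d_2$. If $k\ge4$, a vertex of
$Z$ not adjacent to $s$ is adjacent to both $d_2$ and $d_3$. There is at most
one such vertex, so again $m(s)\ge1$. This proves (i).

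For (ii), note that $T$ has two descriptions of this kind. With
$S=\{a_1\}$, its fan has $k=2$ and the values of $m$ are $2,2,1$. With
$S=\{c_1\}$, it has $k=3$ and $m\equiv1$. In $L$ we may contract $S$ to a
vertex, and we may lower any $m(d)$ by contracting edges of $Z$.

If $k=2$, each $d\in D$ has degree $m(d)+3$. Either two of the three values
of $m$ are at least $2$, giving a $T$ minor, or two vertices of $D$ have
degree $4$. If $k\ge3$, then $m(d_1)=1$ because $sd_2$ dominates $Z$, so
$d_1$ has degree $4$. If $m(d_2)=0$, then $d_2$ also has degree $4$.
Otherwise, contracting $d_3,\dots,d_k$ to one vertex gives a fan with $k=3$
and $m\ge1$ everywhere, and hence a $T$ minor.
\end{proof}

\begin{theorem}[Classification of Links]\label{thm:main}
For a triangulation $L$ of $S^2$, the following are equivalent.
\begin{itemize}
\item[(i)] $L$ is the link of an interior vertex in a $3$-well-centered mesh
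in $\RR^3$.
\item[(ii)] $L$ is not the boundary of a finite $3$-manifold complex in which
every tetrahedron has at least two facets on the boundary.
\item[(iii)] $L$ is neither a bipyramid nor a chain.
\end{itemize}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is the One-Ring Necessary Condition
of~\cite{V}. For (ii)$\Rightarrow$(iii), a chain bounds the complex formed by
its tetrahedra, and a bipyramid bounds a ring of tetrahedra around an edge
joining its poles. In both complexes each tetrahedron has at least two
boundary facets.

Assume (iii), and decompose $L$ into pieces. There are three cases.

Suppose that some piece is $4$-connected and not a bipyramid. It is a
$3$-well-centered link by Lemma~\ref{lem:structure} and
Proposition~\ref{prop:fan}. Corollary~\ref{cor:fill} then applies to $L$.

Suppose that some piece $P$ is a $4$-connected bipyramid. Since $L\ne P$,
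some face $Z$ of $P$ is filled in $L$. Fill only that face. The vertices of
$P-Z$ are one pole and an equatorial path with at least two vertices, and
they form a fan side of $Z$. Proposition~\ref{prop:fan} realizes this
triangulation, and Corollary~\ref{cor:fill} fills the remaining faces.

Otherwise all pieces are tetrahedra. Their tree is not a path, so some piece
has at least three filled faces. Realize it as in Example~\ref{ex:base},
with the unfilled face, if there is one, at the bottom. Apply
Corollary~\ref{cor:fill}.
\end{proof}

\begin{corollary}\label{cor:count}
For $m\ge6$, at most $3^{m-6}+1$ triangulations on $m$ vertices fail to be
$3$-well-centered links. This is an exponentially small fraction of all
triangulations on $m$ vertices.
\end{corollary}
\begin{proof}
There is one bipyramid. There is one chain of three tetrahedra, and each
further tetrahedron can be attached in three ways. The total number of
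triangulations is $(256/27)^{m+o(m)}$ by~\cite{Tutte}.
\end{proof}

The last case of the proof of Theorem~\ref{thm:main} has a counterpart in
every dimension.

\begin{proposition}\label{prop:high}
For every $n\ge2$, some $n$-well-centered mesh in $\RR^n$ has an interior
vertex of degree $2n+1$.
\end{proposition}
\begin{proof}
We add one vertex in each of the $n$ side facets of Example~\ref{ex:base}.
The proofs of Lemma~\ref{lem:lift}, Proposition~\ref{prop:cap} and
Corollary~\ref{cor:fill} do not depend on the dimension, once a diagram is
given. So we need a diagram with one site for any $n$ unit normals that
positively span $\RR^{n-1}$. Put $h_z=1$. Let the site $x$ be the
circumcenter of the simplex $\{y:\ip y{n_z}\le1\text{ for all }z\}$, and let
the $y_F$ be its vertices. For distinct vertices $y,y'$ we have
$\ip{y-x}{y-y'}=|y-y'|^2/2>0$. Thus $y-x$ is interior to the normal cone at
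$y$, which is (D2).
\end{proof}

\section{Vertex Links in $2$-Well-Centered Meshes}\label{sec:two}

We view a short realization as a geodesic triangulation of the unit sphere
with all edges shorter than $\pi/2$. A $3$-cycle is then too short to be a
great circle, so it bounds a convex spherical triangle. Deleting the vertices
inside that triangle leaves a short realization.

\begin{theorem}[Minor Condition]\label{thm:short}
A triangulation of $S^2$ permits a $2$-well-centered neighborhood if and only
if it has $T$ as a minor.
\end{theorem}
\begin{proof}
Let $u_1,u_2,u_3$ be unit vectors in $\RR^2$ at mutual angles $2\pi/3$. The
vectors
\[
a_j=(u_j,\tfrac45),\qquad b_j=(u_j,-\tfrac45),\qquad c_j=(-u_j,0)
\]
realize $T$. The inner products along edges are $7/50$, $9/25$ and $1/2$, so
this realization is short. If $T$ is a minor of $L$, enlarge the branch sets
until they partition the vertices of $L$. Contracting them gives exactly $T$,
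since $T$ is maximal planar. Lemma~\ref{lem:split} now gives a short
realization of $L$.

Conversely, let $L$ be a smallest triangulation that has a short realization
and no $T$ minor. Take its vectors to be unit vectors. It is not a
tetrahedron, because four vectors with positive inner products lie in an open
halfspace. It has no separating triangle, because we could delete the convex
side. So $L$ is $4$-connected. Either it is a bipyramid or
Lemma~\ref{lem:structure}(ii) applies, and in both cases it has adjacent
vertices $x,x'$ of degree $4$.

Let $s,s'$ be their common neighbors, and let $y,y'$ be their respective
remaining neighbors. Here $y\ne y'$, since there is no separating triangle.
Each of $x,x',y,y'$ is adjacent to both $s$ and $s'$. Thus $s'\ne-s$, and all
six vectors have positive inner product with $s+s'$. The union of the closed
stars of $x$ and $x'$ is therefore a simple quadrilateral $sys'y'$ in an open
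hemisphere.

This quadrilateral has an interior diagonal, with ends $d,d'$ say. The
vector $d+d'$ has positive inner product with $d$ and $d'$. It also has
positive inner product with the other two corners, which are adjacent to
both $d$ and $d'$. Replacing $x,x'$ by $d+d'$ gives a short realization of
$L$ with the edge $xx'$ contracted. This contradicts minimality.
\end{proof}

A stacked triangulation has treewidth $3$, so it has no minor of minimum
degree $4$. By Theorem~\ref{thm:short}, it has no short realization.

\begin{corollary}\label{cor:23}
Every triangulation that permits a $2$-well-centered neighborhood is a
$3$-well-centered link. In particular, this holds for every link of an
interior vertex in a $2$-well-centered mesh.
\end{corollary}
\begin{proof}
Chains are stacked. In a short realization of a bipyramid by unit vectors,
every vertex would have positive inner product with the sum of the poles,
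which is impossible. Apply Theorem~\ref{thm:main}.
\end{proof}

In a $2$-well-centered mesh, the faces of the link must be acute as well.
This adds a metric restriction.

\begin{lemma}[Perimeter Condition]\label{lem:perimeter}
Let $0$ be an interior vertex of a $2$-well-centered mesh. If a vertex $x$
has degree $3$ in the link of $0$, then the spherical triangle determined by
its neighbors $v_1,v_2,v_3$ has perimeter greater than $\pi$.
\end{lemma}
\begin{proof}
The link is short, so the star of $x$ is the convex side of $v_1v_2v_3$.
Hence $x=\sum\nu_iv_i$ with all $\nu_i>0$. The triangles $0v_iv_j$, $0xv_j$
and $xv_iv_j$ are acute. From $\ip x{v_j}<|v_j|^2$ we get
\begin{equation}\label{eq:row}
0<\sum_{i\ne j}\nu_i\ip{v_i}{v_j}<(1-\nu_j)|v_j|^2 .
\end{equation}
Put $\sigma=\sum\nu_i$, and take the inner product of
$\sum\nu_i(x-v_i)=(\sigma-1)x$ with $x-v_j$. This gives
\[
\nu_j|x-v_j|^2<(\sigma-1)\ip x{x-v_j}.
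\]
Since $0<\ip x{x-v_j}<|x-v_j|^2$, it follows that $\nu_j<\sigma-1$. In other
words, any two of the $\nu_i$ have sum greater than $1$. So the positive
numbers $\kappa_j=(1-\nu_j)/\nu_j$ satisfy $\kappa_i\kappa_j<1$ for $i\ne j$.

Let $G$ be the matrix with zero diagonal and off-diagonal entries
$g_{ij}=\cos\angle v_i0v_j>0$. Let $K=\operatorname{diag}(\kappa_j)$ and
$b_j=\nu_j|v_j|$. By \eqref{eq:row}, $K^{-1}Gb<b$ entrywise, so $K^{-1}G$ has
spectral radius less than $1$. The similar matrix $K^{-1/2}GK^{-1/2}$ is
entrywise at least $G$. Hence $G$ also has spectral radius less than $1$,
and $\det(\mathrm{Id}-G)>0$. If the sides are $\ell_1,\ell_2,\ell_3$, with
half-sum $\ell$, then
\[
\det(\mathrm{Id}-G)=1-\sum_j\cos^2\ell_j-2\prod_j\cos\ell_j
=-4\cos\ell\,\prod_j\cos(\ell-\ell_j).
\]
Each $\ell-\ell_j$ lies in $(0,\pi/2)$. Therefore $\cos\ell<0$ and
$2\ell>\pi$.
\end{proof}

Define a filling $\Gamma$ of a triangle $abc$ in three steps. Insert a vertex
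$v$ joined to $a,b,c$. Insert one vertex into each of the three new faces.
Then insert one vertex into each of the six faces now containing $v$. In
all, $\Gamma$ has ten interior vertices.

\begin{theorem}\label{thm:gap}
No triangulation containing $\Gamma$ is the link of an interior vertex in a
$2$-well-centered mesh. In particular, filling one face of $T$ with $\Gamma$
gives a triangulation on $19$ vertices that permits a $2$-well-centered
neighborhood but is not such a link.
\end{theorem}
\begin{proof}
Suppose that such a link exists, and project it to the unit sphere. The disc
$\Gamma$ is the convex side of $abc$. Otherwise, deleting the convex side
would leave a short realization of a stacked triangulation.

One of the three triangles formed with $v$, say $avc$, has an angle
$\psi\ge2\pi/3$ at $v$. Let $w$ be the vertex inserted into it in the second
step. Write $d$ for spherical distance. The perimeters of $wva$ and $wvc$
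have sum
\[
f(w)=2d(w,v)+d(w,a)+d(w,c)+d(v,a)+d(v,c),
\]
and $f(w)>2\pi$ by Lemma~\ref{lem:perimeter}.

The triangle $avc$ lies within distance less than $\pi/2$ of each of its
corners, so $f$ is geodesically convex on it. It is enough to show that
$f<2\pi$ at the corners. First, $f(v)=2d(v,a)+2d(v,c)<2\pi$. Next, put
$\alpha=d(v,a)$ and $\gamma=\pi/2-d(v,c)$. The law of cosines gives
\[
0<\cos d(a,c)\le\cos\alpha\sin\gamma-\tfrac12\sin\alpha\cos\gamma .
\]
So $\tan\alpha<2\tan\gamma$, which implies $\alpha<2\gamma$. Hence
\[
f(c)=3(\pi/2-\gamma)+\alpha+d(a,c)<2\pi .
\]
By symmetry $f(a)<2\pi$, and we have a contradiction. The last assertion
follows from Theorem~\ref{thm:short}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:short} replace the necessary conditions
of~\cite{V} by complete classifications. The bounds $7$ and $9$ are special
cases: every triangulation on at most six vertices is a chain or a
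bipyramid, and $T$ has nine vertices.

Several questions remain. The links in $2$-well-centered and completely
well-centered meshes are not classified here. Theorem~\ref{thm:gap} shows
that neither class is closed under vertex splitting, so neither is described
by required minors. By Corollary~\ref{cor:23}, the question in~\cite{V}
about links that occur in both $2$-well-centered and $3$-well-centered meshes
takes a simpler form. Does every link in a $2$-well-centered mesh occur in a
completely well-centered one?

In higher dimensions, the degree $2n+1$ of Proposition~\ref{prop:high} is the
least possible for $n=2$ and $n=3$. We have not been able to prove or
disprove that it is least for $n\ge4$.

\begin{thebibliography}{99}
\bibitem{Barnette} D.~Barnette, On generating planar graphs,
\emph{Discrete Math.} 7 (1974).
\bibitem{BS} A.~I. Bobenko and B.~A. Springborn, Variational principles for
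circle patterns and Koebe's theorem, arXiv:math/0203250.
\bibitem{CdV} Y.~Colin de Verdi\`ere, Un principe variationnel pour les
empilements de cercles, \emph{Invent. Math.} 104 (1991).
\bibitem{Erokhovets} N.~Yu. Erokhovets, Three-dimensional right-angled
polytopes of finite volume in the Lobachevsky space: combinatorics and
constructions, \emph{Proc. Steklov Inst. Math.} 305 (2019).
\bibitem{KW} S.-h. Kim and G.~S. Walsh, Coxeter groups, hyperbolic cubes, and
acute triangulations, arXiv:1306.6025.
\bibitem{Tutte} W.~T. Tutte, A census of planar triangulations,
\emph{Canad. J. Math.} 14 (1962).
\bibitem{thesis} E.~VanderZee, \emph{Well-Centered Meshing}, Ph.D. thesis,
University of Illinois at Urbana-Champaign, 2010.
\bibitem{VHGR} E.~VanderZee, A.~N. Hirani, D.~Guoy and E.~Ramos,
Well-centered triangulation, arXiv:0802.2108.
\bibitem{V} E.~VanderZee, A.~N. Hirani, D.~Guoy, V.~Zharnitsky and E.~Ramos,
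Geometric and combinatorial properties of well-centered triangulations in
three and higher dimensions, arXiv:0912.3097.
\bibitem{Volodin} V.~Volodin, Combinatorics of flag simplicial 3-polytopes,
arXiv:1212.4696.
\end{thebibliography}

\end{document}
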